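\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\smin}[1]{\mathcal{S}_{#1}^{\min}}
\newcommand{\sfull}[1]{\mathcal{S}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cond}{\mathfrak{f}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
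\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Twist-minimal trace formula in weight one]{Twist-minimal trace formula for holomorphic cusp forms of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Child's trace formula for twist-minimal holomorphic cusp forms requires weight at least 2. We treat weight 1, for every level, character and Hecke operator. The trace is recovered by rounding a finite sum of class numbers of real quadratic fields, with an effectively computable cut-off. This rests on an effective lower bound for the distance between the holomorphic forms and the rest of the weight 1 cuspidal spectrum. We also give an exact determinant formula of polynomial size, and prove that no formula with a bounded number of multiplicative terms, as in higher weight, can exist.
\end{abstract}

\maketitle

\section{Introduction}
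Newforms of weight 1 correspond to odd, irreducible, two-dimensional Artin representations of the absolute Galois group of $\Q$, and their Hecke eigenvalues are traces of Frobenius elements (see \cite{DS} and \cite{KW}). They are also the holomorphic forms which the Eichler--Selberg trace formula fails to reach.

For weight $k\ge2$, Child showed in \cite[Theorem 2.1]{Child} that the trace formula becomes much simpler on the space $\smin{k}(N,\chi)$ spanned by the newforms which are not twists from a lower level. Its main term is a sum, over $t^2<4n$, of class numbers of imaginary quadratic fields multiplied by explicit local factors. The formula is false for $k=1$. For instance, it gives dimension $-1$ at level 23 with quadratic character. The reason is that holomorphic forms of weight 1 lie at the edge of the spectrum occupied by Maass forms, so that a trace formula sees both kinds of form together. This obstruction is discussed in \cite{Duke} and in \cite[Section 2.1]{Child2}.

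In this paper we separate the two kinds of form, by proving an effective lower bound for the non-zero spectral parameters in weight 1 (Theorem \ref{GapTheorem}). This leads to a finite class number formula for the trace of any Hecke operator on $\smin1(N,\chi)$, in which the sum runs over $t^2>4n$ (Theorem \ref{MainTheorem}). The character is not required to be twist-minimal. We also express the characteristic polynomial of the operator exactly in terms of the twist-minimal traces in weights 5 and 7 (Theorem \ref{DetTheorem}). Finally, we show that the number of terms in a weight 1 formula of Eichler--Selberg shape must grow at least like a power of the level (Theorem \ref{LowerTheorem}).

The two formulae serve different purposes. The first is linear in the class numbers, like that of \cite{Child}, but the cut-off we can prove is doubly exponential in a power of the level, and so it is not a practical method of computation. The second uses only polynomially many class numbers, but is not linear in them. We do not know whether there is a linear formula of polynomial length.

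The Selberg trace formula in weight 1 is developed in \cite{Hejhal}. It has long been known to express the dimension of the holomorphic space as a residue of a zeta function of Selberg type, as in work of Hiramatsu and of Tanigawa and Ishikawa \cite{TI}, and Akiyama and Tanigawa took up Hecke operators in \cite{AT}. These are the results closest to ours, and the limit $X\to\infty$ in Theorem \ref{MainTheorem} is a statement of the same kind. A residue formula does not say how many terms determine the answer, since other poles may lie arbitrarily close by. To our knowledge, Theorem \ref{GapTheorem} is the first effective bound for their distance. Explicit class number forms of the trace formula for Maass forms appear in \cite{BL} and \cite{BBD}.

Twists of newforms were studied by Atkin and Li in \cite{AL}, and the twist-minimal sieve used in \cite{Child} is due to Booker, Lee and Str\"ombergsson \cite{BLS}. In place of the sieve we use supercuspidal matrix coefficients as test functions, as Knightly does in \cite{Knightly}. In practice, weight 1 forms are computed by dividing forms of higher weight by Eisenstein series (see \cite{Buzzard}, \cite{Schaeffer} and \cite{Child2}). Theorem \ref{DetTheorem} is a closed form of the intersection method of \cite{Buzzard}, the additional point being that it can be run inside twist-minimal spaces. Theorem \ref{GapTheorem} comes from applying that method to a form which is only nearly holomorphic. We combine it with the familiar lower bound for the non-zero singular values of an integer matrix, which is used for other Laplacians in \cite{Luck} and \cite{LS}.

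Section \ref{Results} fixes notation and states the four theorems. Section \ref{Structural} contains the proofs of Theorems \ref{GapTheorem}, \ref{DetTheorem} and \ref{LowerTheorem}, and Section \ref{Deriving} contains the proof of Theorem \ref{MainTheorem}.

\section{Twist-minimal trace formula in weight one}\label{Results}
\subsection{Preliminary theory}
Let $\chi=\prod_{p\mid N}\chi_p$ be a Dirichlet character of level $N$, conductor $\cond(\chi)$ and order $\Ord(\chi)$. When a prime $p$ is understood, we write:
\begin{equation}
e=\nu_p(N),\qquad s=\nu_p(\cond(\chi)),\qquad m=\lfloor e/2\rfloor .
\end{equation}
If $e>0$ then $\chi_p$ vanishes on multiples of $p$, and if $e=0$ we let $\chi_p$ be identically 1. The index of $\Gamma_0(N)$ in $\SL_2(\Z)$ is $I(N)=N\prod_{p\mid N}(1+1/p)$. The symbol $\delta$ is 1 if the condition beneath it holds, and 0 otherwise.

The holomorphic cusp forms of weight $k$, level $N$ and character $\chi$ make up the space $\sfull{k}(N,\chi)$. With $q=e^{2\pi iz}$, the Hecke operators are given by:
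\begin{equation}\label{hecke}
T_n^\chi\sum_{j\ge1}a_jq^j=\sum_{j\ge1}\ \sum_{c\mid(j,n)}\chi(c)c^{k-1}a_{jn/c^2}\,q^j .
\end{equation}
A newform is twist-minimal if none of its twists by Dirichlet characters is equivalent to a newform of lower level. These forms span the subspace $\smin{k}(N,\chi)$, whose trace form is:
\begin{equation}
\mathcal T_k=\sum_{n\ge1}\left(\Tr T_n^\chi|\smin{k}(N,\chi)\right)q^n .
\end{equation}
We write $E_4$ and $E_6$ for the level 1 Eisenstein series with constant term 1. They have integer coefficients and no common zero.

\begin{definition}
The pair $(N,\chi)$ is \emph{allowable} if $\chi(-1)=-1$ and, for every $p\mid N$, one of the following holds:
\begin{itemize}
\item $s=e$;
\item $e\ge2$ and $s\le m$.
\end{itemize}
\end{definition}

We will also need non-holomorphic forms. Let $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$. For functions on the upper half plane $\mathbb H$ which transform like modular forms of weight $k$ on $\Gamma$, we use the Petersson norm:
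\begin{equation}
\|F\|^2=\int_{\Gamma\backslash\mathbb H}|F(z)|^2y^k\frac{dxdy}{y^2}.
\end{equation}
The operator $L=-2iy^2\partial/\partial\overline z$ lowers the weight by 2, and the weight $k$ Laplacian is $\Delta_k=L^*L$. In weight $k-2$ we have (see \cite{Roelcke}):
\begin{equation}\label{commutation}
LL^*=\Delta_{k-2}+k-2 .
\end{equation}
A Maass cusp form is a square-integrable eigenfunction of $\Delta_k$ whose constant term at every cusp is zero. In weight 1 we write the eigenvalue as $r^2$, and call $r\in\R$ the spectral parameter. (In the other common normalisation the eigenvalue is $\frac14+r^2$.) Thus $\|Lf\|=|r|\,\|f\|$, and $f$ is holomorphic if and only if $r=0$.

Fix once and for all a smooth function $V:[0,\infty)\to[0,1]$ which is 1 on $[0,\frac12]$ and 0 on $[1,\infty)$. Except where a dependence on $\varepsilon$ is shown, implied constants (including those in exponents) are effectively computable and depend at most on $V$.

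\subsection{Results}
Our first result is the weight 1 counterpart of \cite[Theorem 2.1]{Child}.

\begin{theorem}\label{MainTheorem}
There is an effectively computable constant $A$, depending only on $V$, with the following property. Fix $N,n\in\mathbb N$ and any character $\chi$ of level $N$, and set $\mu=I(N)\Ord(\chi)\le N^2$. If $(N,\chi)$ is not allowable, or if $(n,N/\cond(\chi))>1$, then $\Tr T_n^\chi|\smin1(N,\chi)=0$. Otherwise, for every $X\ge4\sqrt n$ we have:
\begin{equation}\label{mainbound}
\left|\Tr T_n^\chi|\smin1(N,\chi)-C(\chi,X)\right|\le\frac{n^AN^{A\mu}}{\log X},
\end{equation}
where:
\begin{equation}\label{mainsum}
C(\chi,X)=\frac1{\log X}\sum_{\substack{2\sqrt n<t<X\\ t^2-4n\text{ not square}}}V\left(\frac tX\right)\frac{h(d)\log\epsilon_d}{\sqrt{t^2-4n}}\prod_{p\mid\ell N}S_p(t,n).
\end{equation}
In particular, if $\log X>2n^AN^{A\mu}$ then the trace is the unique $\tau\in\Z[\chi]$ such that $|\sigma(\tau)-C(\sigma\circ\chi,X)|<\frac12$ for every embedding $\sigma:\Q(\chi)\to\CC$.

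Here $t^2-4n=d\ell^2$ with $d$ a fundamental discriminant and $\ell\in\mathbb N$, while $h(d)$ and $\epsilon_d>1$ are the class number and fundamental unit of $\Q(\sqrt d)$. Put $P(x)=x^2-tx+n$ and $v=\nu_p(\ell)$. If $s=e$, which includes the case $p\nmid N$, then:
\begin{equation}\label{psfactor}
S_p(t,n)=\sum_{j=0}^{v}p^{v-j}\left(1-\underset{j<v}{\delta}\frac1p\leg dp\right)w_j\sum_{\substack{x\bmod p^e\\ p^{e+\min(e,j)}\mid P(x)}}\chi_p(x),
\end{equation}
where $w_j=p^j$ for $j<e$ and $w_j=I(p^e)$ for $j\ge e$. If $s<e$ then:
\begin{equation}\label{scfactor}
S_p(t,n)=\left(\leg dp-1\right)b_p\sum_{\substack{x\bmod p^m\\ p^m\mid x^2-n,\ \ p^{e-2}\mid P(x)}}\chi_p(x)\left(\underset{p^{e-1}\mid P(x)}{\delta}-\frac1{\kappa_p}\right),
\end{equation}
where:
\begin{equation}
(b_p,\kappa_p)=\begin{cases}\left(p^{e-1},\ p^2\right)&\text{if }2\nmid e,\\ \left(\frac12(p+1)p^{e-2},\ p+\underset{e=2}{\delta}\right)&\text{if }2\mid e.\end{cases}
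\end{equation}
\end{theorem}

The size of the cut-off is governed by the following spectral gap.

\begin{theorem}\label{GapTheorem}
There is an effectively computable absolute constant $A_0$ with the following property. Let $N\ge3$, and let $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$ have index $\mu$ in $\SL_2(\Z)$. The spectral parameter of any weight 1 Maass cusp form on $\Gamma$ satisfies:
\begin{equation}
r=0\qquad\text{or}\qquad|r|\ge N^{-A_0\mu}.
\end{equation}
\end{theorem}

Far fewer class numbers are needed if we allow them to enter non-linearly.

\begin{definition}\label{matrices}
Let $(N,\chi)$ be allowable. Set $B=I(N)$, and let $M$ be the product of $p^m$ over the primes with $s<e$. For $1\le i\le B$ define the power series:
\begin{equation}
u_i=\frac{T_i^\chi\mathcal T_5}{E_4(Mz)},\qquad v_i=\frac{T_i^\chi\mathcal T_7}{E_6(Mz)}.
\end{equation}
Let $[u]$ be the column of coefficients of $q,\dots,q^B$ in a series $u$. Applying (\ref{hecke}) with $k=1$ to the $u_i$, we define $B\times2B$ matrices:
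\begin{equation}
\begin{split}
Z&=\left([u_1],\dots,[u_B],-[v_1],\dots,-[v_B]\right),\\
Y_n&=\left([T_n^\chi u_1],\dots,[T_n^\chi u_B],0,\dots,0\right).
\end{split}
\end{equation}
\end{definition}

\begin{theorem}\label{DetTheorem}
Let $(N,\chi)$ be allowable and $n\in\mathbb N$. Let $D_n(y)$ be the coefficient of the lowest power of $x$ occurring in the polynomial:
\begin{equation}\label{bigdet}
\det\left(Z^*Z+xY_1^*(Y_1-yY_n)+x^2\right),
\end{equation}
where $*$ denotes the conjugate transpose. Then $D_n(0)\neq0$, and we have:
\begin{equation}
\det\left(1-yT_n^\chi|\smin1(N,\chi)\right)=\frac{D_n(y)}{D_n(0)},\qquad\Tr T_n^\chi|\smin1(N,\chi)=-\frac{D_n'(0)}{D_n(0)}.
\end{equation}
\end{theorem}

Only the first $nB^2$ coefficients of $\mathcal T_5$ and $\mathcal T_7$ appear here. They are given by \cite[Theorem 2.1]{Child}, after the twist of \cite[Lemma 1.6]{BLS} if $\chi$ is not a twist-minimal character, and involve only discriminants of absolute value at most $4nI(N)^2$.

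Call a function of pairs $(N,\chi)$ multiplicative if $F(N,\chi)=\prod_{p\mid N}F(p^e,\chi_p)$. For a fixed $k\ge2$, the formula of \cite{Child} writes $\dim\smin{k}(N,\chi)$, for twist-minimal $\chi$ of the right parity, as a linear combination of six multiplicative functions. Our last result rules out anything similar in weight 1, even up to rounding.

\begin{theorem}\label{LowerTheorem}
Let $Q$ be sufficiently large. Suppose that $c_1,\dots,c_J\in\CC$ and multiplicative functions $F_1,\dots,F_J$ satisfy:
\begin{equation}
\Big|\dim\smin1(N,\chi)-\sum_{j=1}^Jc_jF_j(N,\chi)\Big|\le\frac12
\end{equation}
for every odd primitive character $\chi$ of every level $N\le Q$. Then $J\gg_\varepsilon Q^{1/2-\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}

Each term of (\ref{mainsum}) is a constant times a multiplicative function. A cut-off which serves for $n=1$ and all $N\le Q$ must therefore satisfy $X\gg_\varepsilon Q^{1/2-\varepsilon}$.

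\section{Structural theory}\label{Structural}
\subsection{Local components of twist-minimal forms}\label{local}
Let $\omega$ be the finite order id\`ele class character with $\omega_p(p)=\chi(p)$ for $p\nmid N$, so that $\omega_p=\overline{\chi_p}$ on $\Z_p^\times$. Let $K_p=\GL_2(\Z_p)$, and let $K_0(p^e)$ be the subgroup on which $p^e\mid g_{21}$. A form of level $N$ and character $\chi$ lifts to a function on $\GL_2(\Q)\backslash\GL_2(\A)$ with central character $\omega$, on which $g\in K_0(p^e)$ acts by $\overline{\chi_p}(g_{22})$. In a generic irreducible representation of conductor $p^e$, the vectors transforming in this way form a line, spanned by the newvector (see \cite{Casselman}).

Call a local representation minimal if no twist has smaller conductor. Any character of $\Z_p^\times$ comes from a Dirichlet character of $p$-power level, so a newform is twist-minimal if and only if all its local components are minimal.

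Let $D$ be the quaternion division algebra over $\Q_p$, with reduced norm $\Nrd$. Let $U^0$ be the unit group of its maximal order, and for $j\ge1$ let $U^j$ be the group of $u$ with $\nu_p(\Nrd(u-1))\ge j$. We have $[U^0:U^j]=(p^2-1)p^{2j-2}$ and:
\begin{equation}\label{filtration}
U^j\cap\Q_p^\times=\Nrd U^j=1+p^{\lceil j/2\rceil}\Z_p\qquad(j\ge1).
\end{equation}
The Jacquet--Langlands correspondence $\pi\mapsto\pi'$ is a bijection from the supercuspidal representations of $\GL_2(\Q_p)$ to the irreducible representations of $D^\times$ of dimension greater than 1. It respects twists and central characters, and has the following properties for every $p$ (see \cite[Section 15]{JL}, \cite[Chapter 13]{BH} and \cite{Carayol}):
\begin{itemize}
\item[(a)] The character of $\pi$ at a regular elliptic element is minus the character of $\pi'$ at an element with the same characteristic polynomial. The formal degree of $\pi$ is $\frac{p-1}2\dim\pi'$, when the image of $K_p$ in $\PGL_2(\Q_p)$ has volume 1.
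\item[(b)] The conductor of $\pi$ is $p^e$, with $e\ge2$, if and only if $\pi'$ is trivial on $U^{e-1}$ and not on $U^{e-2}$.
\item[(c)] If $\pi$ is minimal of conductor $p^e$, then $\dim\pi'$ is $2p^{m-1}$ for even $e$, and $(p+1)p^{m-1}$ for odd $e$.
\end{itemize}

\begin{lemma}\label{classification}
Let $\pi$ be a generic irreducible representation of $\GL_2(\Q_p)$ of conductor $p^e$, whose central character has conductor $p^s$. Then $s\le e$, and $\pi$ is minimal in exactly the following cases:
\begin{enumerate}
\item $s=e$, in which case $\pi$ is a principal series with an unramified inducing character;
\item $\pi$ is an unramified twist of the Steinberg representation, so that $e=1$ and $s=0$;
\item $\pi$ is a minimal supercuspidal, in which case $e\ge2$ and $s\le m$.
\end{enumerate}
\end{lemma}
\begin{proof}
A principal series induced from characters of conductors $p^{c_1}$ and $p^{c_2}$ has $e=c_1+c_2$ and $s\le\max(c_1,c_2)$. The least conductor of a twist is that of the ratio of the two characters. So minimality, and the equality $s=e$, are each equivalent to $c_1c_2=0$. A twist of the Steinberg representation by a character of conductor $p^c>1$ has $e=2c>s$ and is not minimal. For supercuspidals, $s\le m$ follows from (b) and (\ref{filtration}).
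\end{proof}

In case (2), a newform of weight $k$ has $|a_p|^2=p^{k-2}$ by \cite[Theorem 3]{Li}. This is impossible for $k=1$, as $a_p$ is an algebraic integer. In case (3) we have $a_p=0$, and so $a_n=0$ whenever $p\mid n$. This proves the vanishing statement in Theorem \ref{MainTheorem}.

\subsection{Multiplication by forms of level one}
The next lemma lets us change the weight without leaving the twist-minimal spaces.

\begin{lemma}\label{multiplication}
Let $(N,\chi)$ and $M$ be as in Definition \ref{matrices}. Let $E\ne0$ be a modular form of level 1 and weight $k'$, and let $F\in\sfull{k}(N,\chi)$ with $k\ge1$. Then $F\in\smin{k}(N,\chi)$ if and only if $E(Mz)F(z)\in\smin{k+k'}(N,\chi)$.
\end{lemma}
\begin{proof}
Fix a prime with $s<e$, and consider the hereditary order:
\begin{equation}
\mathfrak A=\begin{pmatrix}\Z_p&p^{-m}\Z_p\\p^{e-m}\Z_p&\Z_p\end{pmatrix}.
\end{equation}
In the standard filtration of $\mathfrak A^\times$ we have $1+p^m\mathfrak A=U_{\mathfrak A}^{j+1}$, where $j=m-1$ for even $e$ and $j=2m-1$ for odd $e$. This group lies in $K_0(p^e)$, and since $s\le m$ it fixes every form of level $N$ and character $\chi$.

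Let $\Sigma$ be the following set of irreducible representations of $U_{\mathfrak A}^j/U_{\mathfrak A}^{j+1}$: the cuspidal representations of $\GL_2(\mathbb F_p)$ if $e=2$, and the characters given by simple strata if $e>2$. By the classification in \cite[Sections 11--15 and 25]{BH}, an irreducible representation $\pi$ contains a member of $\Sigma$ if and only if it is a minimal supercuspidal of normalised level $\frac e2-1$, that is, of conductor $p^e$. In that case only members of $\Sigma$ occur in its $U_{\mathfrak A}^{j+1}$-fixed vectors. (For $e>2$, any stratum occurring there is fundamental. It is not split because $\pi$ is supercuspidal, and not essentially scalar because $\pi$ is minimal.)

Let $\mathbf e_p$ be the sum of the central idempotents attached to $\Sigma$, and let $\mathbf e$ be the product of the $\mathbf e_p$. By Lemma \ref{classification}, in every weight $\mathbf e$ acts on $\sfull{k}(N,\chi)$ as a projection onto $\smin{k}(N,\chi)$.

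The ad\`elic lift of a product of forms is the product of their lifts. The lift of $E(Mz)$ is invariant under $\sm{M^{-1}}001K_p\sm M001$, which contains $\mathfrak A^\times$, so multiplication by it commutes with $\mathbf e$. This multiplication is injective, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DetTheorem}]
By the Sturm bound, a form in $\sfull{k}(N,\chi)$ with $k\le11$ is determined by its first $B$ coefficients. We have $T_i^\chi\mathcal T_k=\sum_fa_i(f)f$, summed over the normalised twist-minimal newforms. The matrix $(a_i(f))_{i\le B,f}$ has independent columns, so for $k=5,7$ these forms span $\smin{k}(N,\chi)$, as in \cite[Lemma 2.2]{Child}.

For $w\in\CC^{2B}$ put $u=\sum w_iu_i$ and $v=\sum w_{B+i}v_i$. Since $E_4(Mz)u$ is a cusp form of weight 5, we have $Y_1w=0$ only if $u=0$, and then $Y_nw=0$. Since $E_4(Mz)E_6(Mz)(u-v)$ is a cusp form of weight 11, we have $Zw=0$ if and only if $u=v$. The two Eisenstein series have no common zero and do not vanish at cusps, so $u=v$ implies $u\in\sfull1(N,\chi)$. By Lemma \ref{multiplication}, the map $w\mapsto u$ therefore sends $\ker Z$ onto $\smin1(N,\chi)$.

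Write $\CC^{2B}=H_0\oplus H_1\oplus H_2$ orthogonally, where $H_2=\ker Z\cap\ker Y_1$ and $H_1\oplus H_2=\ker Z$. Then $H_1$ is identified with $\smin1(N,\chi)$. The restriction $Y$ of $Y_1$ to $H_1$ is injective, and the restriction of $Y_n$ is $YT_n^\chi$. The matrix in (\ref{bigdet}) has the block form:
\begin{equation}
\begin{pmatrix}Z^*Z|H_0+O(x)&O(x)&0\\O(x)&xY^*Y(1-yT_n^\chi)+x^2&0\\0&0&x^2\end{pmatrix}.
\end{equation}
Dividing the second column by $x$ and the third by $x^2$, and then setting $x=0$, we get:
\begin{equation}
D_n(y)=\det(Z^*Z|H_0)\det(Y^*Y)\det\left(1-yT_n^\chi|\smin1(N,\chi)\right).
\end{equation}
The first two factors are positive and independent of $y$.
\end{proof}

\subsection{Separating the holomorphic forms}
In this subsection $N$, $\Gamma$ and $\mu\le N^2$ are as in Theorem \ref{GapTheorem}. We may assume $-1\notin\Gamma$, as otherwise there are no forms of odd weight. Let $H(z)$ be the largest value of $\Im\gamma z$ for $\gamma\in\SL_2(\Z)$. By invariance, and inspection on the standard fundamental domain, we have:
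\begin{equation}\label{eisbounds}
1\ll y^2|E_4(z)|+y^3|E_6(z)|\ll H(z)^3 .
\end{equation}
By \cite[Lemma 2.10]{Iwaniec}, for $0<\eta\le1$ an $\SL_2(\Z)$-orbit has $O(1/\eta)$ points with $0\le x\le1$ and $y\ge\eta$. Hence any $F$ of weight $k$ satisfies:
\begin{equation}\label{strip}
\int_\eta^\infty\int_0^1|F|^2y^{k-2}dxdy\ll\eta^{-1}\|F\|^2 .
\end{equation}

\begin{lemma}\label{decay}
Let $F$ be a Maass cusp form on $\Gamma$ of weight $k$ and eigenvalue $\lambda$, with $|k|\le7$ and $0\le\lambda\le2$. Then $\|H^3F\|\ll N^3\|F\|$.
\end{lemma}
\begin{proof}
For $\gamma\in\SL_2(\Z)$, expand $y^{k/2}F|_k\gamma=\sum_\xi w_\xi(y)e^{2\pi i\xi x}$, where $\xi$ runs over the non-zero elements of $\frac1N\Z$. Each $w_\xi$ is a multiple of the real solution, tending to 0 at infinity, of:
\begin{equation}
w''=\left(4\pi^2\xi^2-\frac{2\pi k\xi}y-\frac{\lambda+\frac k2(1-\frac k2)}{y^2}\right)w .
\end{equation}
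For $y\ge2N$ the bracket is at least $\xi^2\ge N^{-2}$. By the maximum principle, $|w_\xi(y+y')|\le e^{-y'/N}|w_\xi(y)|$ for $y\ge2N$ and $y'\ge0$. Therefore:
\begin{equation}
\int_{2N}^\infty y^6|w_\xi|^2\frac{dy}{y^2}\ll N^6\int_{2N}^{3N}|w_\xi|^2\frac{dy}{y^2}.
\end{equation}
The part of $\Gamma\backslash\mathbb H$ where $H>2N$ is a disjoint union of cusp neighbourhoods. Summing over $\xi$ and over the cusps bounds its contribution, and the bound is trivial on the remaining part.
\end{proof}

For a series $F=\sum_{j\ge1}a_jq^j$ we write $|F|_\beta^2=\sum_{j\le\beta}|a_j|^2$.

\begin{lemma}\label{norms}
There is an integer $\beta$ with $N^2\le\beta\le N^{O(1)}$ such that $\|F\|\ll|F|_\beta$ for all $F\in\sfull{k}(\Gamma)$ with $k\in\{5,7\}$.
\end{lemma}
\begin{proof}
Parseval's identity and (\ref{strip}) with $\eta=1/j$ give $|a_j|^2\ll j^k\|F\|^2$.

By Lemma \ref{decay}, at least half of $\|F\|^2$ comes from a region where $H\ll N$. A coset in $\Gamma_1(N)\backslash\SL_2(\Z)$ is determined by its bottom row modulo $N$, and so has a representative whose bottom row is $O(N^2)$. Applying these representatives to the standard fundamental domain, we see that every point of that region is $\Gamma$-equivalent to one with $0\le x\le1$ and $y\ge\eta$, where $\eta\asymp N^{-4}$. Hence:
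\begin{equation}
\|F\|^2\le2\sum_{j\ge1}|a_j|^2\int_\eta^\infty e^{-4\pi jy}y^{k-2}dy\ll|F|_\beta^2+\|F\|^2\sum_{j>\beta}j^7e^{-2\pi j\eta}.
\end{equation}
When $\beta$ is a large enough fixed power of $N$, the last term can be absorbed on the left.
\end{proof}

The arithmetic input is contained in the following lemma.

\begin{lemma}\label{liouville}
For any $F_5\in\sfull5(\Gamma)$ and $F_7\in\sfull7(\Gamma)$ there exists $g\in\sfull1(\Gamma)$ with:
\begin{equation}
\|F_5-E_4g\|+\|F_7-E_6g\|\le N^{O(\mu)}\,|E_6F_5-E_4F_7|_\beta .
\end{equation}
\end{lemma}
\begin{proof}
A cusp form on $\Gamma$ of weight at most 11 is determined by its first $\mu$ coefficients. For $k\in\{5,7\}$ and $N'\mid N$, let $\mathcal F_{N'}$ be the set of normalised newforms of level $N'$ which lie in $\sfull{k}(\Gamma)$. This set is stable under Galois conjugation, since conjugate characters have the same kernel. The matrix $(a_i(f))$, with $i\le\mu$ and $f\in\mathcal F_{N'}$, has rank $\#\mathcal F_{N'}$. By newform theory, $\sfull{k}(\Gamma)$ is therefore spanned by the forms:
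\begin{equation}
\sum_{f\in\mathcal F_{N'}}a_i(f)f(cz),\qquad cN'\mid N,\quad i\le\mu .
\end{equation}
There are $N^{O(1)}$ of these, and their first $\beta$ coefficients are rational integers of size $N^{O(1)}$.

Taking linear combinations of the two spanning sets gives a surjection $w\mapsto(F_5(w),F_7(w))$ from a coordinate space onto $\sfull5(\Gamma)\oplus\sfull7(\Gamma)$. Let $\Lambda w$ be the vector of the first $\beta$ coefficients of $E_6F_5(w)-E_4F_7(w)$. Then $\Lambda$ is an integer matrix of operator norm $N^{O(1)}$, and its rank is at most $\dim\sfull{11}(\Gamma)\le\mu$. The product of the non-zero eigenvalues of $\Lambda^\top\Lambda$ is, up to sign, a coefficient of its characteristic polynomial, and so is a positive integer. It follows that every non-zero singular value of $\Lambda$ is at least $N^{-O(\mu)}$.

Choose $w$ mapping to $(F_5,F_7)$, and let $w_0$ be its orthogonal projection to $\ker\Lambda$. Then $|w-w_0|\le N^{O(\mu)}|\Lambda w|$, and so Lemma \ref{norms} gives:
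\begin{equation}
\|F_k-F_k(w_0)\|\ll|F_k(w-w_0)|_\beta\le N^{O(\mu)}|\Lambda w|\qquad(k=5,7).
\end{equation}
As $\beta\ge\mu$, we have $E_6F_5(w_0)=E_4F_7(w_0)$. Thus $g=F_5(w_0)/E_4=F_7(w_0)/E_6$ is a holomorphic cusp form with the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GapTheorem}]
Let $f$ be a weight 1 Maass cusp form with $\|f\|=1$ and $0<|r|\le1$. By (\ref{commutation}), $Lf$ is a Maass cusp form of weight $-1$ and eigenvalue $r^2+1$, and its norm is $|r|$. Lemma \ref{decay} and (\ref{eisbounds}) show that, for $k\in\{5,7\}$, the function $E_{k-1}f$ is square-integrable and:
\begin{equation}
\|L(E_{k-1}f)\|=\|E_{k-1}Lf\|\ll N^3|r| .
\end{equation}
On square-integrable functions of weight $k$, the kernel of $\Delta_k$ is $\sfull{k}(\Gamma)$, and by (\ref{commutation}) the rest of the spectrum lies in $[k-2,\infty)$. So the orthogonal projection $F_k$ of $E_{k-1}f$ to $\sfull{k}(\Gamma)$ satisfies:
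\begin{equation}\label{projection}
\|F_k-E_{k-1}f\|\ll N^3|r| .
\end{equation}
Now consider the holomorphic form:
\begin{equation}
G=E_6F_5-E_4F_7=E_6(F_5-E_4f)-E_4(F_7-E_6f).
\end{equation}
For $1/\beta\le y\le2/\beta$ both Eisenstein series have size at most $N^{O(1)}$. By Parseval's identity, (\ref{strip}) and (\ref{projection}), we get:
\begin{equation}
|G|_\beta^2\ll\beta\int_{1/\beta}^{2/\beta}\int_0^1|G|^2dxdy\le N^{O(1)}r^2 .
\end{equation}
Let $g\in\sfull1(\Gamma)$ be given by Lemma \ref{liouville}. The lower bound in (\ref{eisbounds}), together with (\ref{projection}), yields:
\begin{equation}
\|f-g\|\ll\|E_4f-E_4g\|+\|E_6f-E_6g\|\le N^{O(\mu)}|r| .
\end{equation}
But $f$ and $g$ have different eigenvalues, so they are orthogonal and $\|f-g\|\ge1$.
\end{proof}

\subsection{Failure of multiplicativity}
We prove Theorem \ref{LowerTheorem} using a family in which the dimension can be found by class field theory. In this subsection $q$ denotes a prime.

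\begin{lemma}\label{dihedral}
Let $q\equiv31\pmod{56}$ and $p\equiv1\pmod7$ be primes, and let $\xi_p$ be a character of level $p$ and order 7. Then $h(-q)\ge2$, and:
\begin{equation}
\dim\smin1\left(pq,\xi_p\leg\cdot q\right)=\frac{h(-q)}2\left(1+\leg pq\right).
\end{equation}
\end{lemma}
\begin{proof}
The prime 2 splits in $K=\Q(\sqrt{-q})$, which has no integer of norm 2, so $h(-q)\ge2$.

The character is primitive, so the whole cusp form space is new and twist-minimal. By \cite{DS}, a newform in it gives an irreducible Artin representation of conductor $pq$ whose determinant is this character. Inertia at $p$ fixes a line, and so its projective image has order 7. This excludes $A_4$, $S_4$ and $A_5$, so the projective image is dihedral. The representation is thus induced from a character $\psi$ of a quadratic field unramified outside $pq$. This field is also unramified at $p$, because 7 is odd, and so it is $K$.

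Comparing conductors, the conductor of $\psi$ has norm $p$. Hence $p$ splits in $K$, which means $\leg pq=1$. Fix a prime $\mathfrak p$ above $p$. Exactly one of $\psi$ and its Galois conjugate has conductor $\mathfrak p$, and the determinant condition says that it is given by $\xi_p(a\bmod\mathfrak p)$ on principal ideals $(a)$. Since the units of $K$ are $\pm1$ and $\xi_p$ is even, there are $h(-q)$ such characters. Conversely, their theta series are distinct newforms in the space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LowerTheorem}]
Let $q$ and $p$ run over the primes up to $\sqrt Q$ in the two progressions of Lemma \ref{dihedral}, and fix one $\xi_p$ for each $p$. By multiplicativity, the values of $\sum c_jF_j$ at these levels and characters form a matrix, with rows $q$ and columns $p$, of rank at most $J$. Multiply row $q$ by $2/h(-q)$ and subtract 1 from every entry. The result $R'$ has rank at most $J+1$, and its entries are within $\frac12$ of those of the matrix $R$ of Legendre symbols $\leg pq$. In terms of the Hilbert--Schmidt and operator norms, the singular value decomposition gives:
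\begin{equation}
\tfrac14\|R\|_{\rm HS}^2\ge\|R-R'\|_{\rm HS}^2\ge\|R\|_{\rm HS}^2-(J+1)\|R\|_{\rm op}^2 .
\end{equation}
We have $\|R\|_{\rm HS}^2\gg Q/\log^2Q$. Heath-Brown's quadratic large sieve \cite[Theorem 1]{HB} says that the matrix of Jacobi symbols on odd square-free integers up to $x$ has squared operator norm $O_\varepsilon(x^{1+\varepsilon})$. So $\|R\|_{\rm op}^2\ll_\varepsilon Q^{1/2+\varepsilon}$, and the theorem follows.
\end{proof}

\section{Deriving the trace formula}\label{Deriving}
From now on $(N,\chi)$ is allowable and $(n,N/\cond(\chi))=1$. Let $\Pi$ be the set of cuspidal automorphic representations with central character $\omega$ and conductor $N$ which are minimal at every prime and contain a vector of weight 1. Since $\omega_\infty$ is the sign character, the archimedean component of $\pi\in\Pi$ is a unitary principal series, in which weight 1 occurs once. So $\pi$ corresponds to one weight 1 Maass newform, with spectral parameter $r_\pi\in\R$ and Hecke eigenvalues $\lambda_\pi(n)\ll n$. Those with $r_\pi=0$ are the holomorphic ones, and therefore:
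\begin{equation}\label{holomorphicpart}
\Tr T_n^\chi|\smin1(N,\chi)=\sum_{\pi\in\Pi,\ r_\pi=0}\lambda_\pi(n).
\end{equation}
Most of this section is devoted to the following lemma.

\begin{lemma}\label{smoothformula}
Let $G$ be smooth and compactly supported on $[1,\infty)$, and put:
\begin{equation}
\begin{split}
\widehat G(r)&=\int_\R G(\cosh(u/2))e^{iru}du,\\
\|G\|_*&=\sup_x\left(|G(x)|+|xG'(x)|\right)+\int_\R|r\widehat G(r)|dr .
\end{split}
\end{equation}
With $t$ running over integers $t>2\sqrt n$ such that $t^2-4n$ is not square, we have:
\begin{equation}
\begin{split}
\sum_{\pi\in\Pi}\lambda_\pi(n)\widehat G(r_\pi)={}&4\sum_tG\left(\frac t{2\sqrt n}\right)\frac{h(d)\log\epsilon_d}{\sqrt{t^2-4n}}\prod_{p\mid\ell N}S_p(t,n)\\
&+O\left((nN)^{O(1)}\|G\|_*\right).
\end{split}
\end{equation}
\end{lemma}

The essential point is that the error does not grow with the support of $G$.

\subsection{The test function}
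We construct $\varphi=\prod_v\varphi_v$ on $\GL_2(\A)$, transforming by $\overline\omega$ under the centre. The image of each $K_p$ in $\PGL_2(\Q_p)$ has volume 1. The measure on the identity component of $\PGL_2(\R)$ is $y^{-2}dxdy$ times the probability measure on rotations. We write $\un(x)=\sm1x01$.

\subsubsection{The infinite place}
For $R\ge1$ define:
\begin{equation}
W(R)=R^2\int_R^\infty\frac{G(x)-xG'(x)}{x^2\sqrt{x^2-R^2}}dx .
\end{equation}
This is smooth and compactly supported. Replacing the numerator by 1 gives the value 1, so $|W|\le\|G\|_*$. Abel inversion, applied to $G(x)/x$, gives:
\begin{equation}\label{abel}
G(x)=\frac1\pi\int_\R\frac{x\,W\big(\sqrt{x^2+\xi^2}\big)}{x^2+\xi^2}d\xi .
\end{equation}
Let $\varphi_\infty(g)=0$ for $\det g<0$, and otherwise set:
\begin{equation}
\varphi_\infty(g)=\Phi(\alpha(g)),\quad\Phi(\alpha)=\frac{W(|\alpha|)}{2\pi\alpha},\quad\alpha(g)=\frac{g_{11}+g_{22}+i(g_{12}-g_{21})}{2\sqrt{\det g}}.
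\end{equation}
We have $|\alpha(g)|\ge1$, and $\varphi_\infty$ is smooth and compactly supported modulo the centre. By (\ref{abel}), $\int_\R\Phi(x+i\xi)d\xi=\frac12G(x)$ for $x\ge1$. Conjugation by $\sm{-1}001$ replaces $\alpha$ with $\overline\alpha$, and we will repeatedly use the resulting cancellation:
\begin{equation}\label{evenpart}
|\Phi(x+i\xi)+\Phi(x-i\xi)|\le\|G\|_*\frac{|x|}{x^2+\xi^2}.
\end{equation}

Multiplying $g$ on either side by $\sm{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}$ multiplies $\alpha(g)$ by $e^{i\theta}$. Hence $\varphi_\infty$ kills all weights other than 1. Substituting $y=e^u$ and $x=2\sqrt y\,\xi$, we find that it acts on the weight 1 vector of a principal series with parameter $r$ by:
\begin{equation}
\int_{\mathbb H}\Phi\left(\frac{y+1+ix}{2\sqrt y}\right)y^{\frac12+ir}\frac{dxdy}{y^2}=\widehat G(r).
\end{equation}

\subsubsection{Primes with $s=e$}
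For $z\in\Q_p^\times$, and $g$ an integral matrix with $p^e\mid g_{21}$ and $\nu_p(\det g)=\nu_p(n)$, we set:
\begin{equation}
\varphi_p(zg)=I(p^e)\overline{\omega_p}(z)\chi_p(g_{22}).
\end{equation}
Elsewhere $\varphi_p$ is zero. This is the usual Hecke operator. It kills generic representations of conductor greater than $p^e$. For conductor $p^e$ its image lies in the line of the newvector, on which it acts by $p^{\nu_p(n)/2}\lambda_\pi(p^{\nu_p(n)})$. By Lemma \ref{classification}, these representations are minimal, and no smaller conductor is possible.

\subsubsection{Primes with $s<e$}
Let $\Pi_p$ be the finite set of minimal supercuspidals with conductor $p^e$ and central character $\omega_p$. Each $\pi\in\Pi_p$ is compactly induced from $\Q_p^\times K_p$ or from the normaliser of $K_0(p)$, by \cite[Section 15]{BH}. Let $v_\pi$ be a unit vector in the inducing space and $d_\pi$ the formal degree. We set:
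\begin{equation}
\varphi_p(g)=\underset{2\mid\nu_p(\det g)}{\delta}\ \sum_{\pi\in\Pi_p}d_\pi\overline{\langle\pi(g)v_\pi,v_\pi\rangle}.
\end{equation}
This is supported in $\Q_p^\times K_p$. The factor $\delta$ averages the sum with its twist by the unramified quadratic character, and this twist permutes $\Pi_p$. By Schur orthogonality, $\varphi_p$ has trace 1 on each member of $\Pi_p$. It acts as zero on every other irreducible representation, and on every parabolically induced representation, with central character $\omega_p$.

Combining the three cases, the trace of $\varphi$ on the cuspidal spectrum is:
\begin{equation}\label{spectral}
\sqrt n\sum_{\pi\in\Pi}\lambda_\pi(n)\widehat G(r_\pi).
\end{equation}

\subsection{The local factors}
Let $\gamma\in\GL_2(\Q)$ have characteristic polynomial $P(x)=x^2-tx+n$, with $t\in\Z$ and $t^2-4n=d\ell^2$ not square. Let $E_p=\Q_p[\gamma]$, with maximal order $\mathcal O$, and give the image of $\mathcal O^\times$ volume 1 in $E_p^\times/\Q_p^\times$.

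\begin{lemma}\label{orbital}
For every prime $p$ we have $|\varphi_p|\le I(p^e)$ and:
\begin{equation}
\int_{E_p^\times\backslash\GL_2(\Q_p)}\varphi_p(g^{-1}\gamma g)dg=S_p(t,n).
\end{equation}
\end{lemma}
\begin{proof}
First assume $s=e$, where the computation is the classical one and the bound is clear. Up to multiplication by $E_p^\times$, the $\gamma$-stable lattices in $E_p$ are the orders $\mathcal O_j=\Z_p+p^{v-j}\mathcal O$ for $0\le j\le v=\nu_p(\ell)$. In the integral, $\mathcal O_j$ has weight:
\begin{equation}
[\mathcal O^\times:\mathcal O_j^\times]=p^{v-j}\left(1-\underset{j<v}{\delta}\frac1p\leg dp\right).
\end{equation}
This is multiplied by the sum of $\chi_p(x)$ over the $\gamma$-stable lines in $\mathcal O_j/p^e\mathcal O_j$, where $x$ is the eigenvalue of $\gamma$ on the quotient by the line.

Write $\gamma=a+p^j\gamma_0$ with $a\in\Z_p$ and $\mathcal O_j=\Z_p[\gamma_0]$. If $j\ge e$ then all $I(p^e)$ lines are stable, with $x=a$, and this is the only class modulo $p^e$ on which $p^{2e}\mid P(x)$. If $j<e$ then a line is stable if and only if its reduction modulo $p^{e-j}$ is $\gamma_0$-stable. These reductions correspond to the roots $x_0$ modulo $p^{e-j}$ of the characteristic polynomial of $\gamma_0$, and each has $p^j$ lifts. The eigenvalues $x=a+p^jx_0$ are exactly the classes modulo $p^e$ with $p^{e+j}\mid P(x)$. This proves (\ref{psfactor}).

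Now assume $s<e$, so that $p\nmid n$. If $p$ splits then orbital integrals of supercuspidal coefficients vanish, and so does (\ref{scfactor}). Otherwise, the integral of $d_\pi\langle\pi(g^{-1}\gamma g)v_\pi,v_\pi\rangle$ over $\PGL_2(\Q_p)$ is the character of $\pi$ at $\gamma$ (see \cite{HC} for both facts). The volume of $E_p^\times/\Q_p^\times$ is the ramification index. Regarding $\gamma$ as an element of $U^0\subset D^\times$, property (a) of Section \ref{local} shows that our integral is:
\begin{equation}\label{transfer}
\frac12\left(\leg dp-1\right)\sum_{\pi\in\Pi_p}\overline{\Tr\pi'(\gamma)}.
\end{equation}

Let $U_1$ be the group of elements of norm 1 in $U^{e-2}$, which is normal in $D^\times$. Consider an irreducible representation of $D^\times/U^{e-1}$ with central character $\omega_p$. If it is non-trivial on $U_1$ then so are all its twists, and by (b) it comes from $\Pi_p$. If it is trivial on $U_1$, then $U^{e-2}$ acts through characters factoring through $\Nrd$. These are invariant under conjugation, so only one occurs, and some twist is trivial on $U^{e-2}$. The representation then does not come from $\Pi_p$. So the $\pi'$ in (\ref{transfer}) are exactly those which are non-trivial on the normal subgroup:
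\begin{equation}
J=U_1U^{e-1}=\left\{u\in U^{e-2}:\Nrd u\equiv1\bmod p^m\right\}.
\end{equation}
By (\ref{filtration}) we have $[J:U^{e-1}]=\kappa_p$.

Extend $\overline{\omega_p}$ trivially to $\Q_p^\times U^{e-1}$ and induce it to $D^\times$. The result contains each irreducible representation of $D^\times/U^{e-1}$ with central character $\overline{\omega_p}$ as many times as its dimension. Its character at $\gamma\in U^0$ is:
\begin{equation}
[D^\times:\Q_p^\times U^{e-1}]\sum_{x\in(\Z/p^m\Z)^\times}\chi_p(x)\underset{\gamma\in xU^{e-1}}{\delta},
\end{equation}
and the index is $2(p+1)p^{2e-3-m}$. Subtracting the average of this character over $\gamma J$ removes the constituents which are trivial on $J$. By (c) the remaining ones all have the same dimension, and the index divided by this dimension is $2b_p$. Hence:
\begin{equation}\label{charsum}
\sum_{\pi\in\Pi_p}\overline{\Tr\pi'(\gamma)}=2b_p\sum_{x\in(\Z/p^m\Z)^\times}\chi_p(x)\left(\underset{\gamma\in xU^{e-1}}{\delta}-\frac1{\kappa_p}\underset{\gamma\in xJ}{\delta}\right).
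\end{equation}
Since $\Nrd(x-\gamma)=P(x)$, the first condition says that $p^{e-1}\mid P(x)$. The second, which is implied by the first, says that $p^{e-2}\mid P(x)$ and $x^2\equiv n\pmod{p^m}$. This proves (\ref{scfactor}).

Finally, (\ref{charsum}) holds on all of $U^0$, and at the identity it gives $\sum\dim\pi'\le2b_p$. By (a), we get $|\varphi_p|\le\sum d_\pi\le(p-1)b_p\le I(p^e)$.
\end{proof}

\subsection{The terms of the trace formula}
We apply the trace formula in the form of \cite[Theorem 6.33]{GJ}. Since $\omega$ is odd, it is not the square of a character. So there is no residual spectrum, and the term given by the intertwining operator at 0 vanishes, because that operator exchanges distinct induced spaces. The formula then says that (\ref{spectral}) equals $A_1+A_2+A_3+A_4+A_5$, where:
\begin{equation}
\begin{split}
A_1&=c_1\varphi(1),\\
A_2&=\int_{\PGL_2(\Q)\backslash\PGL_2(\A)}\sum_{\gamma\text{ elliptic}}\varphi(g^{-1}\gamma g)dg,\\
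A_3&=c_3\sum_{a\in\Q^\times,\,a\ne1}\int_\A\varphi^K\left(\un(-x)\sm a001\un(x)\right)\sum_v\log\|(1,x_v)\|_v\,dx,\\
A_4&=c_4\operatorname*{f.p.}_{z=1}\int_{\A^\times}\varphi^K(\un(a))|a|^zd^\times a,\\
A_5&=c_5\sum_{\eta_1\eta_2=\omega}\int_\R\Tr\left(\mathcal M(ir)^{-1}\mathcal M'(ir)\pi_{ir}(\varphi)\right)dr .
\end{split}
\end{equation}
The $c_i$ are absolute constants fixed by the measures. An element of $\PGL_2(\Q)$ is elliptic if its characteristic polynomial is irreducible over $\Q$. The function $\varphi^K$ is the average of $\varphi$ under conjugation by $\mathrm O(2)\prod_pK_p$. The norm $\|\cdot\|_v$ is Euclidean at infinity and is the maximum norm elsewhere, and f.p.\ denotes the constant term of the Laurent expansion. In $A_5$, the $\eta_i$ are id\`ele class characters of finite order, $\pi_z$ is induced from $(\eta_1|\cdot|^z,\eta_2|\cdot|^{-z})$, and $\mathcal M(z)$ is the standard intertwining operator.

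By the support of $\varphi$, any rational matrix which contributes can be scaled, uniquely up to sign, to have determinant $n$, and its trace is then an integer. The finite part of $\varphi$ is bounded by $I(N)$. We call a quantity \emph{negligible} if it is $O((nN)^{O(1)}\|G\|_*)$. The term $A_1$ is clearly negligible.

\subsubsection{$A_2$ term}
There is one conjugacy class for each $t\ge0$ such that $t^2-4n$ is not square. Let $E=\Q[\gamma]$. The class contributes the volume of $\A^\times E^\times\backslash\A_E^\times$ times the product of the local orbital integrals, with an extra factor $\frac12$ if $t=0$. By Lemma \ref{orbital}, the finite places give $\prod_{p\mid\ell N}S_p(t,n)$.

Suppose that $t^2>4n$. Identify $E_\infty^\times/\R^\times$ with $\R^\times$ by the ratio of the two embeddings, with measure $dy/|y|$. The fundamental unit maps to $\pm\epsilon_d^2$, and so the volume is $4h(d)\log\epsilon_d$. After diagonalising $\gamma$ over $\R$, the archimedean integral is:
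\begin{equation}
\begin{split}
\int_\R\varphi_\infty(\un(-x)\gamma\un(x))dx&=\int_\R\Phi\left(\frac{t+ix\sqrt{t^2-4n}}{2\sqrt n}\right)dx\\
&=\frac{\sqrt n}{\sqrt{t^2-4n}}\,G\left(\frac t{2\sqrt n}\right).
\end{split}
\end{equation}
These classes therefore give $\sqrt n$ times the sum over $t$ in Lemma \ref{smoothformula}.

Suppose instead that $t=2\sqrt n\cos\theta$ with $0<\theta\le\pi/2$, so that $\sin\theta\ge1/(2\sqrt n)$. The volume is $O(h(d))$, and the finite places give at most $(nN)^{O(1)}$. In geodesic polar coordinates on the two components of $\PGL_2(\R)$, the archimedean integral is a constant multiple of:
\begin{equation}
\int_1^\infty\left(\Phi(\cos\theta+i\xi\sin\theta)+\Phi(\cos\theta-i\xi\sin\theta)\right)d\xi .
\end{equation}
By (\ref{evenpart}) this is $O(\|G\|_*/\sin\theta)$. There are $O(\sqrt n)$ such classes, so their total is negligible.

\subsubsection{$A_3$ term}
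After scaling, the diagonal matrix is $\sm a00b$ with distinct positive integers $a,b$ such that $ab=n$. Substitute $y=(a-b)x$, which preserves the measure on $\A$. The integrand vanishes unless $y_p\in\Z_p$ for all $p$. The logarithmic weight is then $O(\log(2n)+\log(1+y_\infty^2))$. By (\ref{evenpart}) we have:
\begin{equation}
\varphi_\infty^K\left(\sm a{y_\infty}0b\right)\ll\|G\|_*\frac{\sqrt n\,(a+b)}{(a+b)^2+y_\infty^2}.
\end{equation}
Integrating, and summing over the divisors of $n$, shows that $A_3$ is negligible.

\subsubsection{$A_4$ term}
The integral is a product of local integrals. For $p\nmid nN$ the factor is $(1-p^{-z})^{-1}$. For $p\mid nN$, the function $\varphi_p^K(\un(a))$ is bounded by $I(p^e)$ and supported in $n^{-1}\Z_p$. At infinity it is $O(\|G\|_*/(1+a^2))$ by (\ref{evenpart}). So the integral is $\zeta(z)$ times a function which is holomorphic for $0<\Re z<2$ and negligible on the circle $|z-1|=\frac12$. By Cauchy's formula, $A_4$ is negligible.

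\subsubsection{$A_5$ term}
If $s<e$ for some prime then $\pi_z(\varphi)=0$, so we may assume that $\chi$ is primitive. A pair $(\eta_1,\eta_2)$ contributes only if it comes from a factorisation $\chi=\chi'\chi''$ into primitive characters of coprime conductors. There are at most $N$ of these. The image of $\pi_{ir}(\varphi)$ lies in the line of the weight 1 newvector, on which it acts by:
\begin{equation}
\sqrt n\,\widehat G(r)\lambda_r(n),\qquad\lambda_r(n)=\sum_{ab=n}\chi'(a)\chi''(b)(b/a)^{ir}.
\end{equation}
Normalise the newvectors so that their restrictions to the maximal compact subgroup are independent of $z$. Then $\mathcal M(z)$ sends the newvector to $c(z)$ times that of the opposite induced space, and $c(z)$ is a product of local factors.

For $p\mid N$ the factor is independent of $z$, as we now check. The local operator sends $\phi$ to $g\mapsto\int\phi(w\un(x)g)dx$, where $w=\sm0{-1}10$. If $\eta_1$ is unramified at $p$, the newvector restricted to $K_p$ is supported on $K_0(p^e)$. Taking $g=w^{-1}$, only $x\in p^e\Z_p$ contributes. If $\eta_2$ is unramified at $p$, it is supported where $g_{21}$ is a unit. Taking $g=1$, only $x\in\Z_p$ contributes. In both cases the argument of $\phi$ stays in $K_p$, and the integral is a non-zero constant.

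The other places give the usual quotients of local $L$-factors. At infinity, the factor is a constant multiple of $\int_\R(1+x^2)^{-z-1}dx=\sqrt\pi\,\Gamma(z+\frac12)/\Gamma(z+1)$. So $c(z)$ is a constant multiple of $\Lambda(2z,\psi)/\Lambda(2z+1,\psi)$, where $\psi=\chi'\overline{\chi''}$ is odd and primitive of conductor $N$, and $\Lambda$ is the completed $L$-function. By the functional equation, the integrand of $A_5$ is $\widehat G(r)\Psi(r)$, where:
\begin{equation}
\Psi(r)=-4\sqrt n\,\lambda_r(n)\,\Re\frac{\Lambda'}{\Lambda}(1+2ir,\psi).
\end{equation}
We have the classical effective bounds (see \cite[Chapters 10 and 11]{MV}):
\begin{equation}
\frac1{L(1+ir,\psi)}\ll N\log(2+|r|),\qquad L^{(j)}(1+ir,\psi)\ll\log^{j+1}(N(2+|r|))
\end{equation}
for $j=1,2$. They give $\Psi(r)\ll(nN)^{O(1)}(1+|r|)$ for all $r$, and $\Psi'(r)\ll(nN)^{O(1)}$ for $|r|\le1$. Hence $\Psi(r)=\Psi(0)+O((nN)^{O(1)}|r|)$ on the whole line. Since $\int\widehat G(r)dr=2\pi G(1)$, it follows that $A_5$ is negligible.

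Dividing by $\sqrt n$ completes the proof of Lemma \ref{smoothformula}.

\subsection{Extracting the holomorphic forms}
We first need a crude count of the spectrum which is uniform in the level.

\begin{lemma}\label{weyl}
For $R\ge1$, the number of $\pi\in\Pi$ with $|r_\pi|\le R$ is at most $N^{O(1)}R^3$.
\end{lemma}
\begin{proof}
Fix a smooth even function $g_0$, supported in $[-1,1]$, whose Fourier transform is non-negative and is at least 1 on $[-1,1]$. Apply Lemma \ref{smoothformula} with $n=1$ and $G(\cosh(u/2))=Rg_0(Ru)$. As $g_0'(u)\ll|u|$, we have $\|G\|_*\ll R^3$. The sum over $t$ vanishes because $\cosh(\frac12)<\frac32$, and the left side is at least the required count.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
The vanishing statement was proved in Section \ref{local}. For the rest, take $G(x)=V(2\sqrt n\,x/X)$. The first four derivatives of $u\mapsto G(\cosh(u/2))$ are bounded, and supported on a set of bounded measure, uniformly for $X\ge4\sqrt n$. Integrating by parts when $r\neq0$, we get:
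\begin{equation}
\widehat G(0)=4\log X+O(\log2n),\qquad\widehat G(r)\ll\min\left(|r|^{-1},|r|^{-4}\right).
\end{equation}
In particular $\|G\|_*\ll1$.

The forms in $\Pi$ are Maass cusp forms on the group of $\gamma\in\Gamma_0(N)$ with $\chi(\gamma_{22})=1$, which has index $\mu=I(N)\Ord(\chi)$. We use Theorem \ref{GapTheorem} for $0<|r_\pi|\le1$, and Lemma \ref{weyl} on this range and on dyadic ranges beyond it, to get:
\begin{equation}
\sum_{\pi\in\Pi,\ r_\pi\ne0}\left|\lambda_\pi(n)\widehat G(r_\pi)\right|\le nN^{O(\mu)}.
\end{equation}
Lemma \ref{weyl} also bounds the trace in (\ref{holomorphicpart}) by $nN^{O(1)}$. Lemma \ref{smoothformula} now reads:
\begin{equation}
4\log X\cdot\Tr T_n^\chi|\smin1(N,\chi)=4\log X\cdot C(\chi,X)+O\left(n^{O(1)}N^{O(\mu)}\right).
\end{equation}
As $\chi$ is odd we have $N\ge3$, so the implied constant can be absorbed in the exponent. This is (\ref{mainbound}).

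The coefficients of weight 1 newforms are algebraic integers, and an automorphism $\sigma$ of $\CC$ carries newforms of character $\chi$ to newforms of the same level and character $\sigma\circ\chi$ (see \cite[Proposition 2.7]{DS}). It carries twists to twists, and so preserves twist-minimality. Hence the trace lies in $\Z[\chi]$, and its conjugates are the traces for the conjugate characters, all of which have the same $\mu$. When $\log X>2n^AN^{A\mu}$, the trace therefore satisfies the inequalities in the theorem. Two solutions of these inequalities differ by an algebraic integer whose conjugates all have absolute value less than 1, and so they are equal.
\end{proof}

\end{document}
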